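\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\popt}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\depth}{\operatorname{depth}}

\title{A Simple Approximation Algorithm for Piercing Boxes by Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ axis-aligned boxes in $\R^d$, for a constant $d\ge 2$, let $\popt$ be the least number of points that meet all of them. Agarwal, Har-Peled, Raychaudhury and Sintos showed that $O(d^2\popt\log\log\popt)$ points meeting all the boxes can be found in $O(n^{d/2}\log^{2d+3}n)$ expected time. We give a short, self-contained proof of this theorem, using a simpler algorithm that runs in $O(n^{d/2}\log^3 n)$ expected time.

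The algorithm repeatedly picks a deep point and halves the weights of the boxes containing it. It then keeps a random sample of the picked points, and adds a canonical point of every box that the sample missed.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
The input is a family $\B$ of $n\ge2$ \emph{boxes} in $\R^d$, each a product $\bb=\bb_1\times\dots\times\bb_d$ of closed bounded intervals. No general position is assumed. A set of points \emph{pierces} $\B$ if it meets every box, and the \emph{piercing number} $\popt$ is the minimum size of such a set. Computing $\popt$ is NP-hard already for $d=2$ \cite{FPT}, so one looks for fast approximation algorithms.

\paragraph{Related work.}
The usual approach first finds a fractional piercing set by multiplicative weight update (MWU) on the candidate points \cite{BG,AP}, and then rounds it with a weak $\eps$-net. The nets of Aronov, Ezra and Sharir \cite{AES} and of Ezra \cite{Ezra} give the ratio $O(\log\log\popt)$ in any fixed dimension. A direct implementation is slow, as there may be $\Theta(n^d)$ candidate points.

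The main result of Agarwal, Har-Peled, Raychaudhury and Sintos \cite[Theorem~3.10]{AHRS} is an $O(d^2\log\log\popt)$-approximation in $O(n^{d/2}\log^{2d+3}n)$ expected time. They keep implicit weights on the vertices of the arrangement of $\B$, in a data structure that supports sampling. For each guess of $\popt$, they detect light boxes through relative approximations and update an independent set of them at once. To bound the number of rounds, they use LP duality and two auxiliary approximation algorithms. The rounding is done by a new three-stage construction of weak nets.

\paragraph{Dependency on dimension.}
The dimension $d\ge2$ is fixed. Constants hidden in bounds on the size of a piercing set are absolute, while all other constants may depend on $d$. We write $\log$ for $\log_2$, and $\log\log x$ stands for $\log\log(x+4)$.

\paragraph{Our results.}
We reprove the main result of \cite{AHRS}, including its dependency on $d$, and reduce the factor $\log^{2d+3}n$ to $\log^3n$ (Theorem~\ref{thm:main}). The only tools taken for granted are textbook range trees and segment trees. The proof has three parts.

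\subparagraph{(A) Rounding with one sample.}
We assign to each box a \emph{frame}, which contains the box and whose center lies in the box. Frames, and the fact that few of them are heavy, come from \cite{AHRS}, which builds on \cite{AES,Ezra}. Snapping boxes to quantiles is also used there. We define the frames directly on the fractional solution, and bound the probability that a sample fails on an entire frame. This removes the preliminary sample, the canonical boxes, and the separate stage for heavy frames.

\subparagraph{(B) Weights on the boxes.}
The main simplification is to put decreasing weights on the $n$ boxes, instead of increasing weights on the vertices. A greedy algorithm then finds a fractional solution in $O(\log n)$ passes. It is deterministic, and needs no guess of $\popt$, relative approximations, independent sets or LP duality. Its ingredients are known. Greedy covering with geometrically decreasing weights appears in \cite{Young,NP}, and passes with decreasing thresholds are standard for set cover, see \cite{CW}.

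\subparagraph{(C) One traversal per pass.}
Since weights only decrease, a region that has been cleared of deep points stays clear for the rest of the pass. A pass is thus one traversal of a partition of space, and it only has to find maxima, where \cite{AHRS} count and sample vertices. We use Chan's partition \cite{Chan}, whose short proof we include, and a total of $d$ segment trees. The idea of cutting space into cells in which all boxes behave as slabs is due to Overmars and Yap \cite{OY}, and also underlies the data structure of \cite{AHRS}.

\paragraph{Recent developments.}
Bhore and Chan \cite{BC} gave a short reduction that achieves ratio $O(\log\log\popt)$, for fixed $d$ and $\delta>0$, in $O(n^{1+\delta})$ time. For $d\ge3$ this is faster than our algorithm. However, it calls an existing $O(\log\log\popt)$-approximation as a black box, so the LP and the net construction are still needed. It also does not imply the theorem of \cite{AHRS}, since its ratio is exponential in $d$ and it does not give time $n\log^{O(1)}n$ in the plane.

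For $d=2$, Govindarajan and Sreesankar \cite{GS}, building on Zerbib \cite{Zerbib}, obtained a constant ratio in polynomial time, or in $O(n^{1+\delta})$ time via \cite{BC}. Also for $d=2$, Fan and Kang \cite[Section~4.1]{FK} approximate the dual packing LP by sweeps that lower the weights of the rectangles at deep points. This is the closest precedent we know for the combination of (B) and (C).

\paragraph{Paper organization.}
Section~\ref{sec:net} contains the rounding step. Section~\ref{sec:greedy} gives the greedy algorithm and the main theorem, and Section~\ref{sec:ds} implements a pass. We conclude in Section~\ref{sec:end}.

\section{Weak \texorpdfstring{$\eps$}{eps}-net from one sample}
\label{sec:net}

Let $k$ be a positive multiple of $4d$. Let $Q$ be a \emph{$k$-fold piercing set} of $\B$, that is, a multiset of points with at least $k$ elements in every box. Copies of a point count as distinct elements. Put
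\[
  r=|Q|/k,\qquad L=\lfloor\log r\rfloor+1,\qquad M=L^d .
\]
Every box contains at least a $1/r$ fraction of $Q$, so a weak $(1/r)$-net of $Q$ with respect to $\B$ is just a piercing set of $\B$.

\paragraph{Frames.}
For each axis $i$, we build a binary tree of open intervals, with root $\R$. The \emph{load} of an interval is the number of points of $Q$ whose $i$th coordinate lies in it. For a node $I$, let $c(I)$ be one of these coordinates that is a median. Each of the two components of $I\setminus\{c(I)\}$ has at most half the load of $I$, and those with load at least $k$ are the children of $I$. The tree has at most $L$ levels, and the intervals on each level are disjoint.

For $\bb\in\B$, let $I_i$ be the lowest node of the $i$th tree that contains $\bb_i$. Then $c(I_i)\in\bb_i$. Indeed, otherwise $\bb_i$ lies in a component of $I_i\setminus\{c(I_i)\}$, which then has load at least $k$ and is a child of $I_i$. The \emph{frame} of $\bb$ is $F=I_1\times\dots\times I_d$, and the \emph{center} of $F$ is $c(F)=(c(I_1),\dots,c(I_d))$. Thus $c(F)\in\bb\subseteq F$.

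Let $\F$ be the set of distinct frames of the boxes of $\B$. Any point lies in at most $L^d=M$ frames, so
\begin{equation}
  \label{eq:frames}
  \sum_{F\in\F}|Q\cap F|\le M|Q|=rkM .
\end{equation}

\paragraph{The algorithm.}
Draw a sample $R$ of
\[
  s=\Bigl\lceil 2r\ln\bigl(M(4dM)^{2d}\bigr)\Bigr\rceil=O(d^2r\log\log r)
\]
elements of $Q$, uniformly and independently. A frame \emph{fails} if it is the frame of a box missed by $R$. Let $C$ be the set of centers of the failed frames. Then $R\cup C$ pierces $\B$. Return it if $|C|\le 2r$, and otherwise draw a new sample.

\begin{lemma}
\label{lem:fail}
A frame $F\in\F$ fails with probability at most $|Q\cap F|/(kM)$.
\end{lemma}

\begin{proof}
We may assume that $|Q\cap F|<kM$. Since $F$ contains a box of $\B$, we have $|Q\cap F|\ge k$, and it suffices to bound the probability by $1/M$.

For each axis $i$, sort $Q\cap F$ by the $i$th coordinate, breaking ties arbitrarily. Cut this list into at most $4dM$ consecutive blocks of $k/(4d)$ points, where the last block may be shorter. Let $\bb\in\B$ have frame $F$. The points whose $i$th coordinate lies in $\bb_i$ form a contiguous run of the $i$th list, and $Q\cap\bb$ is the intersection of these $d$ runs. Shrink each run to the union of the blocks that it fully contains, and call the intersection of the shrunken runs the \emph{core} of $\bb$. Each run loses at most $2\cdot k/(4d)$ points, so the core consists of at least $k/2$ points of $Q\cap\bb$.

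A core is determined by the first and last block of each shrunken run, so $F$ gives rise to at most $(4dM)^{2d}$ distinct cores. If $F$ fails, then $R$ misses one of them. Each core is at least a $1/(2r)$ fraction of $Q$, so this has probability at most $(4dM)^{2d}e^{-s/(2r)}\le 1/M$.
\end{proof}

\begin{lemma}
\label{lem:round}
Given $\B$ and $Q$ as above, the algorithm finds a piercing set of $\B$ with $O(d^2r\log\log r)$ points in $O(m\log^dm)$ expected time, where $m=n+|Q|$.
\end{lemma}

\begin{proof}
The output has at most $s+2r$ points. By Lemma~\ref{lem:fail} and \eqref{eq:frames}, the expected size of $C$ is at most $r$. By Markov's inequality, each sample is accepted with probability at least $1/2$.

The trees, and the frames of all the boxes, are computed in $O(m\log m)$ time. A range tree on the at most $m$ distinct points of $R$ is built in $O(m\log^{d}m)$ time, and decides in $O(\log^dm)$ time whether a given box misses $R$ \cite[Chapter~5]{BCKO}. Repeated centers are removed by sorting.
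\end{proof}

\section{Piercing via weight halving}
\label{sec:greedy}

On each axis, replace every endpoint by its rank among the distinct endpoint values. The corners of the boxes now lie in the grid $G=\{1,\dots,2n\}^d$, and $\popt$ is unchanged. Boxes that share a point also share a grid point, namely the coordinatewise maximum of their lower corners. Hence $\popt$ grid points pierce $\B$. Every point we output is a grid point lying in some box, and replacing its ranks by the original values gives a point that pierces the same boxes in the input.

\paragraph{The algorithm.}
Let $k=4d\lceil\log n\rceil$. Initially $Q$ is empty, and every box has weight $w(\bb)=2^{k-1}$. The \emph{depth} of a point $x$, under the current weights, is
\[
  \depth(x)=\sum_{\bb\in\B:\,x\in\bb}w(\bb).
\]
For each threshold $t=2^{2k-1},2^{2k-2},\dots,2,1$, perform the following \emph{pass}.
\begin{quote}
While some point $q\in G$ has $\depth(q)\ge t$, \emph{pick} any such point: add a copy of $q$ to $Q$, and set $w(\bb)\leftarrow\lfloor w(\bb)/2\rfloor$ for every box $\bb$ containing $q$.
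\end{quote}

\begin{lemma}
\label{lem:greedy}
The resulting multiset $Q$ is a $k$-fold piercing set of $\B$, and $|Q|\le 8\popt k$.
\end{lemma}

\begin{proof}
After the last pass every grid point has depth $0$, so every box has weight $0$. It takes $k$ halvings to get from $2^{k-1}$ to $0$, so every box contains at least $k$ elements of $Q$.

When the pass with threshold $t$ begins, every grid point has depth less than $2t$. For the first pass this holds because $n\le 2^k$, and for any other because the preceding pass has ended. Since $\popt$ grid points pierce $\B$, the total weight is then less than $2t\popt$. Each pick lowers the total weight by at least $t/2$. Thus each of the $2k$ passes makes at most $4\popt$ picks.
\end{proof}

\paragraph{Putting it together.}
Lemma~\ref{lem:pass} below shows that a pass takes $O(n^{d/2}\log^2n+h\log n)$ time, where $h$ is the number of times it halves a positive weight. There are $2k=O(\log n)$ passes, and their values of $h$ sum to $nk$. Hence $Q$ is computed in $O(n^{d/2}\log^3n)$ time.

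Now apply Lemma~\ref{lem:round} to $Q$. By Lemma~\ref{lem:greedy} we have $r\le8\popt$, and $m=O(n\log n)$ since $\popt\le n$. The rounding thus takes $O(n\log^{d+1}n)$ expected time, which is $O(n^{d/2}\log^3n)$ for every fixed $d\ge2$. This proves the following.

\begin{theorem}
\label{thm:main}
Fix $d\ge2$. Given $n$ axis-aligned boxes in $\R^d$ with piercing number $\popt$, the above algorithm returns a piercing set of $O(d^2\popt\log\log\popt)$ points. Its expected running time is $O(n^{d/2}\log^3n)$.
\end{theorem}

\section{Data structure for performing a pass}
\label{sec:ds}

\paragraph{Basic idea.}
A \emph{cell} is a product $\sigma=\sigma_1\times\dots\times\sigma_d$ of nonempty open intervals with endpoints in $\mathbb{Z}+\frac12$. For a box $\bb$ with $\bb_i=[\alpha_i,\beta_i]$, its \emph{$i$-walls} are the hyperplanes $x_i=\alpha_i-\frac12$ and $x_i=\beta_i+\frac12$. A \emph{ridge} of $\bb$, with axes $i\ne j$, is the intersection of an $i$-wall and a $j$-wall of $\bb$. There are $N=O(n)$ ridges in all, counted separately for each box.

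Call $\bb$ \emph{simple} in $\sigma$ if none of its ridges meets $\sigma$. In that case there is an axis $i$ such that
\begin{equation}
  \label{eq:simple}
  x\in\bb\iff x_i\in\bb_i\qquad\text{for all }x\in G\cap\sigma .
\end{equation}
Indeed, if an $i$-wall and a $j$-wall with $i\neq j$ both meet $\sigma$, then so does their intersection. So the walls of $\bb$ that meet $\sigma$ belong to at most one axis. For every other axis $j$, the condition $x_j\in\bb_j$ is either true throughout $G\cap\sigma$ or false throughout. If it is false for some such $j$, take $i=j$. Otherwise take the exceptional axis, or any axis if there is none.

\paragraph{Partitioning scheme.}
We split the grid into cells in which all boxes are simple. The construction and its analysis are Chan's.

\begin{lemma}[\cite{Chan}]
\label{lem:partition}
In $O(n^{d/2}\log^2n)$ time one can build a tree of cells, with root $(\frac12,2n+\frac12)^d$, such that:
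\begin{enumerate}
\item[(i)] each internal node has at most two children, which are subcells partitioning its grid points;
\item[(ii)] a node is a leaf if and only if no ridge meets it;
\item[(iii)] there are $O(n^{d/2}\log n)$ pairs consisting of a node and a ridge that meets it.
\end{enumerate}
\end{lemma}

\begin{proof}
The levels of the tree cut the axes in cyclic order. At a node $\sigma$, let $\delta_i\in\{0,\dots,d-1\}$ be the number of levels until the next turn of axis $i$, so that the current axis $a$ has $\delta_a=0$. Give a ridge with axes $i,j$ the \emph{cost} $2^{(\delta_i+\delta_j)/d}\in[1,4)$. The cost of $\sigma$ is the total cost of the ridges meeting it.

If no ridge meets $\sigma$, it is a leaf. Otherwise, consider the ridges that meet $\sigma$ and have $a$ as an axis. Each has a fixed $a$th coordinate, and we cut $\sigma$ at one of these coordinates that is a cost-weighted median. Since cells are open, each child retains at most half of these ridges, measured by their cost at $\sigma$. If there are no such ridges, $\sigma$ gets a single child equal to itself.

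On passing to a child, $\delta_a$ rises by $d-1$ and every other $\delta_i$ drops by $1$. So the cost of a ridge is multiplied by $2\cdot2^{-2/d}$ if $a$ is one of its axes, and by $2^{-2/d}$ otherwise. The median cut cancels the extra factor $2$, and hence a child costs at most $2^{-2/d}$ times as much as its parent. A node on level $\ell$ therefore costs at most $4N2^{-2\ell/d}$, where the root has level $0$.

An internal node costs at least $1$, so its level satisfies $2^\ell\le(4N)^{d/2}$. There are $O(\log n)$ such levels. As $d\ge2$, each contributes at most
\[
  2^\ell\cdot4N2^{-2\ell/d}=4N\,(2^\ell)^{1-2/d}\le(4N)^{d/2}
\]
pairs, which proves (iii). Finding the medians by sorting gives the time bound.
\end{proof}

A box that is simple in a node is simple in its descendants, and all boxes are simple in the leaves. During the construction, we \emph{file} each box at every topmost node in which it is simple, together with an axis satisfying \eqref{eq:simple} there. Each box is then filed exactly once on every root-to-leaf path. A box filed at a node other than the root has a ridge that meets the parent. By Lemma~\ref{lem:partition}, the number of nodes and the number of filings are both $O(n^{d/2}\log n)$.

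\paragraph{Segment trees.}
For each axis $i$ we keep a set $S_i$ of weighted intervals with endpoints in $\{1,\dots,2n\}$. For an integer $y$, let $f_i(y)$ be the total weight of the intervals of $S_i$ that contain $y$. We store $S_i$ in a segment tree \cite[Chapter~10]{BCKO}, in which each node also records the total weight of its own list and the largest sum of such totals on a path from it down to a leaf. Inserting an interval, deleting one, and finding a maximizer of $f_i$ in a given range each take $O(\log n)$ time. Listing the $z$ intervals that contain a given $y$ takes $O(\log n+z)$ time.

\begin{lemma}
\label{lem:pass}
A pass can be performed in $O(n^{d/2}\log^2n+h\log n)$ time, where $h$ is the number of times it halves a positive weight.
\end{lemma}

\begin{proof}
Traverse the tree of Lemma~\ref{lem:partition} depth first, starting with all $S_i$ empty. On entering a node, take each box $\bb$ of positive weight filed there, say with axis $i$, and insert $\bb_i$ into $S_i$ with weight $w(\bb)$. On leaving the node, delete those of these intervals that are still present.

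At a leaf $\sigma$, every box of positive weight is represented by exactly one interval. By \eqref{eq:simple},
\[
  \depth(x)=f_1(x_1)+\dots+f_d(x_d)\qquad\text{for all }x\in G\cap\sigma .
\]
So maximizing each $f_i$ over the integers in $\sigma_i$ yields a deepest grid point $q$ of $\sigma$, and its depth, in $O(\log n)$ time. If $\depth(q)<t$, we leave $\sigma$. Otherwise we pick $q$. By \eqref{eq:simple} again, the boxes of positive weight containing $q$ are found by listing, for each $i$, the intervals of $S_i$ that contain $q_i$. We halve their weights, update their intervals, and delete those whose weight became $0$. Then we search $\sigma$ again.

Depths never increase, so once we leave a leaf, its grid points stay below the threshold. The leaves cover $G$, so the pass is complete when the traversal ends. We spend $O(\log n)$ time per node, per filing, per pick and per halving. Every pick halves at least one positive weight, so there are at most $h$ picks, and the bound follows.
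\end{proof}

\section{Conclusions}
\label{sec:end}

Halving weights on the boxes, followed by one random sample, suffices for the main theorem of \cite{AHRS}. We have not revisited the other results of that paper. Its multi-round and dynamic algorithms call the main theorem as a black box, so they can use Theorem~\ref{thm:main} unchanged.

The term $n^{d/2}$ arises only from the search for deep points in Section~\ref{sec:ds}. Agarwal et al.\ ask whether the ratio $\mathrm{poly}(d)\log\log\popt$ can be achieved in near-linear time for $d\ge3$, and our argument does not settle this.

\end{document}
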